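# A complete representation formula for slice regular functions on slice-cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path-representation formula of Dou, Ren and Sabadini gives linear identities between the values of a slice regular function on different slices. We show that it is the first level of an infinite hierarchy of identities, indexed by trees instead of paths, and we prove that this hierarchy is complete. In one variable, on every slice-open subset of every slice-cone, the tree identities are the only constraints on finitely many values. In any number of variables, they are the only constraints forced by the presence of given polygonal paths in the domain. We also characterize the domains of existence in every one-variable slice-cone.

## 1. Introduction

### Setting

We work in the setting of [1]. Let $V=\mathbb R^{2n}$, and let $\mathcal C=-\mathcal C$ be a nonempty set of complex structures on $V$. For $z=x+iy\in\mathbb C^d$ and $I\in\mathcal C$, put $z^I=x+yI$. These points form the *slice-cone* $\mathcal W\subset(\operatorname{End}V)^d$. The only coincidences among them are $z^I=\bar z^{-I}$, and $x^I=x$ for real $x$.

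For $A\subset\mathcal W$, put $A_I=\{z\in\mathbb C^d:z^I\in A\}$. A set $\Omega$ is *slice-open* if every $\Omega_I$ is open. A function $f:\Omega\to V$ is (weak) *slice regular*, written $f\in\mathcal{SR}(\Omega)$, if every $f_I(z)=f(z^I)$ is a holomorphic map from $\Omega_I$ to the complex vector space $(V,I)$. Left multiplications give the quaternionic, octonionic, Clifford and sedenionic theories.

### Previous results

The representation formula on axially symmetric quaternionic domains [2] was extended to slice-open sets in [3], and to all slice-cones in [1]. The main theorem of [1] is stated with a Moore–Penrose inverse. By [1, §6] it is equivalent to the following. For every path $\gamma$ from a real point to $z$, there are $b,c\in V$ with

$$f(z^I)=b+Ic\qquad\text{for all } I \text{ such that }\gamma\subset\Omega_I. \tag{1}$$

The closest further results are these.

- On Euclidean domains in $\mathbb H$, Gentili and Stoppato [4] proved a local formula. Ghiloni and Stoppato [5] proved a semi-global formula on "speared" domains and a global one on "hinged" domains, by attaching stem functions to the slices and propagating equalities between them.
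- Dou, Jin, Ren and Sabadini studied extension in general cones [6]. In one quaternionic variable, they proved that the domains of existence are the 2-path-symmetric sets, and they proved an interpolation theorem on those sets [7].
- Bisi and Winkelmann [8] treat interpolation on axially symmetric domains over alternative $*$-algebras.

To my knowledge, the full set of identities on an arbitrary slice-open set has not been determined, even in $\mathbb H$.

### The tree formula

Put
$$\Lambda=\operatorname{Hom}_{\mathbb R}(V,\mathbb C),\qquad \Lambda_I=\{\ell\in\Lambda:\ell I=i\ell\},\qquad P=\bigoplus_{I\in\mathcal C}\Lambda_I .$$
We call the elements $\lambda=(\lambda_I)$ of $P$ *labels*. We write $\ell[I]$ for the label whose only entry is $\ell\in\Lambda_I$. A label is *balanced* if $\Sigma\lambda:=\sum_I\lambda_I$ is zero in $\Lambda$. For $A\subset\mathcal W$, put
$$A_\lambda=\bigcap_{\lambda_I\ne0}A_I,\qquad P_z(A)=\{\lambda:z\in A_\lambda\}.$$

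Define increasing subspaces $R^k_z(A)\subset P_z(A)$ as follows.

- $R^0_z(A)$ consists of the balanced labels in $P_z(A)$ if $z$ is real, and is zero otherwise.
- $R^{k+1}_z(A)$ is spanned by the labels $\lambda$ such that $\lambda\in R^k_w(A)$ for some point $w$ joined to $z$ by a path in $A_\lambda$.

Let $R_z(A)=\bigcup_kR^k_z(A)$. All its elements are balanced.

An element $\lambda$ of $R_z(A)$ is thus described by a finite tree drawn in $\mathbb C^d$, with root $z$ and real leaves. Each edge carries a balanced label $\mu$ and runs in $A_\mu$. Labels add where edges merge, and their sum at the root is $\lambda$.

For $Q\subset A$, call $a:Q\to V$ *$A$-admissible* if
$$\sum_I\lambda_I\,a(z^I)=0\qquad\text{for all } z \text{ and all }\lambda\in R_z(A)\cap P_z(Q). \tag{2}$$
The conditions at $\bar z$ are the complex conjugates of those at $z$.

**Theorem A (tree formula).** *For all $d$ and $\mathcal C$, every $f\in\mathcal{SR}(\Omega)$ is $\Omega$-admissible. Formula (1) is equivalent to the identities with $\lambda\in R^1_z(\Omega)$. For every $d$, the quaternionic cone contains a Euclidean open set with connected slices on which $R^k\ne R^{k-1}$ for all $k\ge1$.*

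The formula follows by iterating the identity principle, an idea used for stem functions in [5]. It also yields identities that are not of the form (1); see Example 1. Our main result is the converse.

**Theorem B (completeness).** *Let $\mathcal C$ be arbitrary.*

1. *Let $d=1$, let $\Omega$ be any slice-open set, and let $Q\subset\Omega$ be finite. Given $a_0,\dots,a_m:Q\to V$, there is $f\in\mathcal{SR}(\Omega)$ with $\partial_x^kf|_Q=a_k$ for all $k\le m$ if and only if every $a_k$ is $\Omega$-admissible.*
2. *Let $d$ be arbitrary. Let $\Gamma$ be a finite union of closed segments, each contained in a slice, and let $Q\subset\Gamma$ be finite. Then $a:Q\to V$ extends to a slice regular function on some slice-open set containing $\Gamma$ if and only if $a$ is $\Gamma$-admissible.*

In these two settings, no stronger formula relating finitely many values exists, linear or not.

Call $\Omega$ *grounded* if every component of every $\Omega_I$ meets $\mathbb R^d$. A component $C$ of $\Omega_I$ that misses $\mathbb R^d$ gives a separate piece of $\Omega$, on which $f$ is an arbitrary holomorphic map. By induction on $k$, every $\lambda\in R^k_z(\Omega)$ with $z\in C$ has $\lambda_I=0$. So nothing is lost by considering only grounded sets.

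For $d\ge2$, Theorem B(1) fails because of the Hartogs phenomenon (Example 3). For Euclidean open sets in the classical cones, we can account for this exactly. Let $X$ be the quotient of $\{(z,I):z\in\Omega_I\}$ by the smallest equivalence relation such that:

- $(x,I)\sim(x,J)$ for real $x$;
- if $(z,I)\sim(z,J)$, then $(w,I)\sim(w,J)$ for all $w$ in the component of $\Omega_I\cap\Omega_J$ containing $z$.

The sets $\Omega_I$ are glued along whole components of their intersections. Hence $X$ is Hausdorff, and it is a disjoint union of Riemann domains over $\mathbb C^d$. Related one-variable constructions appear in [5, 7, 9]. Let $\widehat X$ be the disjoint union of the envelopes of holomorphy of the components of $X$.

**Theorem C.** *Let $d$ be arbitrary. Suppose that $\sum_{J\in O}\Lambda_J=\Lambda$ for every nonempty relatively open $O\subset\mathcal C$. Let $\Omega$ be grounded and open in the Euclidean topology of $\mathcal W$, and let $Q\subset\Omega$ be finite. Then $a:Q\to V$ extends to an element of $\mathcal{SR}(\Omega)$ if and only if, for every $p\in\widehat X$, there are $b,c\in V$ such that $a(z^I)=b+Ic$ whenever $z^I\in Q$ and $(z,I)$ maps to $p$.*

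The hypothesis holds for quaternions, octonions, and Clifford paravectors with at least two generators. For $d\geq2$, I do not determine all identities on a fixed slice-open set outside the scope of Theorem C.

In one variable, the tree formula also governs analytic continuation. Say that a label $\lambda\in P_{\gamma(0)}(\Omega)$ *continues along* a path $\gamma$ if there are $0=t_0<\dots<t_m=1$ and labels $\lambda^0=\lambda,\lambda^1,\dots,\lambda^m$ with
$$\gamma[t_{j-1},t_j]\subset\Omega_{\lambda^j},\qquad \lambda^j-\lambda^{j-1}\in R_{\gamma(t_{j-1})}(\Omega).$$
For $\gamma(0)\in\Omega_I$, say that *the slice $I$ continues along* $\gamma$ if every $\ell[I]$ does. Call $\Omega$ a *domain of existence* if, for some $f\in\mathcal{SR}(\Omega)$, no $f_I$ continues analytically along a path that starts in $\Omega_I$ and leaves it.

**Theorem D.** *Let $d=1$, let $\mathcal C$ be arbitrary, and let $\Omega$ be grounded. There is a single $f\in\mathcal{SR}(\Omega)$ such that, for every $I$ and every path $\gamma$ starting in $\Omega_I$, the following are equivalent:*

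1. *$f_I$ continues analytically along $\gamma$;*
2. *$g_I$ continues analytically along $\gamma$ for every $g\in\mathcal{SR}(\Omega)$;*
3. *the slice $I$ continues along $\gamma$.*

*Hence $\Omega$ is a domain of existence if and only if no slice $I$ continues along a path leaving $\Omega_I$.*

Corollary 6 recovers the geometric criterion of [7] and extends it to octonions and Clifford paravectors.

## 2. Proof of the tree formula

The space $\Lambda_I$ is the complex dual of $(V,I)$. Hence every complex linear functional on $\Lambda_I$ is $\ell\mapsto\ell v$ for a unique $v\in V$. Also $\Lambda_{-I}=\overline{\Lambda_I}$. If $I-J$ is invertible, as it is for $J=-I$, then $\Lambda_I\cap\Lambda_J=0$, so $\Lambda=\Lambda_I\oplus\Lambda_J$.

**Lemma 1.** *Let $\mathcal C'\subset\mathcal C$. A family $(v_I)_{I\in\mathcal C'}$ in $V$ has the form $v_I=b+Ic$ if and only if $\sum\lambda_Iv_I=0$ for every balanced label supported in $\mathcal C'$.*

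*Proof.* The second condition says that the functional $\lambda\mapsto\sum\lambda_Iv_I$ equals $F\circ\Sigma$ for some $F\in\Lambda^*$. The elements of $\Lambda^*$ are the maps $\ell\mapsto\ell b+i\ell c$. On $\Lambda_I$, such a map equals $\ell\mapsto\ell(b+Ic)$. ∎

Lemma 1 identifies (1) with the identities of level one.

To prove (2), let $f\in\mathcal{SR}(\Omega)$. The function $f_\lambda=\sum\lambda_If_I$ is holomorphic on $\Omega_\lambda$. We claim that its germ at $z$ vanishes if $\lambda\in R^k_z(\Omega)$.

For $k=0$ we may assume that $z$ is real. Then $f_\lambda(x)=(\Sigma\lambda)f(x)=0$ for all real $x$ near $z$, so the germ vanishes. Vanishing of the germ propagates along paths in $\Omega_\lambda$ by the identity theorem, and it is preserved by linear combinations. The claim follows by induction.

This proves Theorem A, apart from its last assertion, which is Example 2.

All the converse results use the following symmetrization.

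**Lemma 2.** *Let $g_I:\Omega_I\to(V,I)$ be holomorphic for every $I$. Suppose that $\sum\lambda_Ig_I(x)=0$ for all balanced $\lambda$ and all real $x\in\Omega$. Then*
$$f(z^I)=\tfrac12\bigl(g_I(z)+g_{-I}(\bar z)\bigr)$$
*defines an element of $\mathcal{SR}(\Omega)$.*

*Proof.* The right side is invariant under $(z,I)\mapsto(\bar z,-I)$. At a real point, Lemma 1 gives $g_I(x)=b+Ic$, so the right side is $b$ for every $I$. Thus $f$ is well defined. For $\ell\in\Lambda_I$, the function $\ell g_{-I}(\bar z)=\overline{\bar\ell g_{-I}(\bar z)}$ is holomorphic in $z$. ∎

In particular, if $g_I(z)=a(z^I)$ whenever $z^I\in Q$, then $f|_Q=a$. The same holds for derivatives in $x$.

## 3. Several variables

### Proof of Theorem B(2)

Necessity follows from Theorem A, since $R_z(\Gamma)\subset R_z(\Omega)$ when $\Gamma\subset\Omega$. Now let $a$ be $\Gamma$-admissible.

**The graph.** All but finitely many $\Gamma_I$ equal $\Gamma_{\mathbb R}=\Gamma\cap\mathbb R^d$. Make $G=\bigcup_I\Gamma_I$ a finite graph with straight edges. Subdivide it so that $\Gamma_{\mathbb R}$ and all $\Gamma_I$ are subgraphs and all points of $\bigcup_IQ_I$ are vertices.

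Every open neighbourhood $O$ of $G$ contains a pseudoconvex one. Indeed, if $p\notin G$, a generic complex linear form $L$ satisfies $L(p)\notin L(G)$. Take a ball $B\supset G$. By compactness of $\overline B\setminus O$, there are finitely many forms $L_j$ and open sets $Y_j\supset L_j(G)$ such that the pseudoconvex set $B\cap\bigcap_jL_j^{-1}(Y_j)$ lies in $O$.

**A flat bundle.** This step is a linear analogue of completing an immersion of graphs to a covering [10].

For each vertex $v$, the space $P_v(\Gamma)/R_v(\Gamma)$ is finite-dimensional; at a real vertex it is $\Lambda$. So for a large $N$ we can choose linear maps $\iota_v:P_v(\Gamma)\to\mathbb C^N$ with kernel $R_v(\Gamma)$.

For an edge $e=[v,w]$, let $P_e=\{\lambda:e\subset\Gamma_\lambda\}$. By the definition of $R$, the restrictions of $\iota_v$ and $\iota_w$ to $P_e$ have the same kernel. Hence there is $T_e\in GL_N(\mathbb C)$ with $\iota_w=T_e\iota_v$ on $P_e$.

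Let $G_v$ be the union of $v$ and the closed half-edges at $v$. Choose open neighbourhoods $O_v\supset G_v$ with no triple intersections, such that distinct sets $O_v,O_w$ meet only for adjacent vertices. The maps $T_e$ define a holomorphic vector bundle on $\bigcup O_v$. Its sections are the families $h_v:O_v\to(\mathbb C^N)^*$ with $h_v=h_w\circ T_e$ on overlaps.

Intersect all the $O_v$ with a smaller pseudoconvex neighbourhood of $G$. By Cartan's Theorem B [11], a holomorphic section can then be given arbitrary values at the vertices. By admissibility, we can choose it so that
$$h_v(v)(\iota_v\lambda)=\sum_I\lambda_Ia(v^I)\qquad\text{for all }\lambda\in P_v(Q).$$

**The function.** Define germs $g_I$ along $\Gamma_I\cap G_v$ by
$$\ell g_I(z)=h_v(z)(\iota_v\ell[I]),\qquad \ell\in\Lambda_I.$$
These germs agree at the midpoints of the edges of $\Gamma_I$. So they define a holomorphic map $g_I$ near the compact set $\Gamma_I$.

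At real vertices, $\iota_v$ factors through $\Sigma$, and $P_e=P$ for real edges. Thus there is a single holomorphic $\Lambda^*$-valued map $F$ near $\Gamma_{\mathbb R}$ such that $\ell g_I=F(\cdot)\ell$ as germs along $\Gamma_{\mathbb R}$, for all $I$ and $\ell\in\Lambda_I$.

Write $N_\delta$ for the open $\delta$-neighbourhood. The sets
$$\Omega_I=N_\delta(\Gamma_{\mathbb R})\cup\bigl(N_\delta(\Gamma_I)\setminus\mathbb R^d\bigr)$$
are the slices of a slice-open set $\Omega\supset\Gamma$. Only finitely many $\Gamma_I$ differ from $\Gamma_{\mathbb R}$. So for small $\delta$, every $g_I$ is defined on $\Omega_I$ and is given by $F$ on $N_\delta(\Gamma_{\mathbb R})$. Lemma 2 gives the required extension. ∎

### Proof of Theorem C

We use the classical facts that holomorphic functions on $X$ extend to $\widehat X$, and that they separate the points of $\widehat X$ [11].

Let $f\in\mathcal{SR}(\Omega)$ and $z\in\Omega_I$. Choose in $\Omega_I$ a path from a real point to $z$, and a closed ball about $z$. By compactness, both lie in $\Omega_J$ for all $J$ in a neighbourhood $O$ of $I$. By (1), for each $w$ in the ball there is $F_I(w)\in\Lambda^*$ with
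$$F_I(w)\ell=\ell f(w^J)\qquad(J\in O,\ \ell\in\Lambda_J).$$
By the spanning hypothesis, $F_I(w)$ is unique, independent of $O$, and holomorphic in $w$. So we obtain holomorphic maps $F_I:\Omega_I\to\Lambda^*$.

At real points, $F_I(x)\ell=\ell f(x)$ for all $\ell\in\Lambda$. By the identity theorem, equality of the germs of $F_I$ and $F_J$ is therefore an equivalence relation with both properties defining $\sim$. Hence the $F_I$ define a holomorphic map on $X$, which extends to $\widehat X$. Its value at $p$ gives $b$ and $c$.

Conversely, the data prescribe elements of $\Lambda^*$ at finitely many points of $\widehat X$. Interpolate them by a holomorphic map $F:\widehat X\to\Lambda^*$. Define $g_I$ by $\ell g_I(z)=F(z,I)\ell$ for $\ell\in\Lambda_I$, and apply Lemma 2. ∎

## 4. Sheaves with unique continuation

In Theorems B(1) and D, the domain cannot be shrunk and the slices can have arbitrary boundaries. We need the following general result.

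Let $E$ be a sheaf of complex vector spaces on $\mathbb C$, and write $s(z)$ for the germ of a section $s$. Assume the following two properties.

- *Unique continuation:* a section over a connected open set vanishes if one of its germs does.
- *Countable generation:* there are sections $s_j\in E(D_j)$, $j\ge1$, over open discs, whose germs span every stalk.

Let $H$ be the space of sheaf homomorphisms $\phi:E\to\mathcal O$.

**Theorem 3.**

*(a) Let $z_1,\dots,z_m$ be distinct. For each $\nu$, let $e_{\nu1},\dots,e_{\nu r_\nu}\in E_{z_\nu}$ be linearly independent. Then $\phi\in H$ can be chosen so that the germs $\phi(e_{\nu i})$ have arbitrarily prescribed finite jets.*

*(b) Let $s$ be a section over an open disc $D$. If $\phi(s)$ is bounded for every $\phi\in H$, then $s$ extends to a larger concentric disc.*

The proof follows Malgrange's duality method [12]. The new step is Lemma 4, which replaces the operation of filling in the holes of a compact set.

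### Preliminaries

A *frame* is a finite linearly independent family of sections over a disc. By unique continuation, it is independent in every stalk.

A section $u$ of $E\otimes L^1_{\rm loc}$ is locally $\sum e_i\otimes u_i$ for a frame $(e_i)$. The coefficients are unique, and $\bar\partial$ acts on them as distributions. Weyl's lemma and the identity theorem, applied in local frames, give:

**(U)** If $\bar\partial u=0$ on a connected open set and $u$ vanishes near one of its points, then $u$ vanishes on that set.

Let $\mathcal X=\prod_jC(D_j)$, a separable Fréchet space. Its dual consists of the finite families $m=(m_j)$ of compactly supported measures on the discs $D_j$. Put $\sigma(m)=\sum s_j\otimes m_j$. By partitions of unity, every compactly supported section of $E\otimes\{\text{measures}\}$ has this form. Define
$$\mathcal N=\{m\in\mathcal X':\sigma(m)=\bar\partial u\text{ for a compactly supported section }u\text{ of }E\otimes L^1_{\rm loc}\}.$$

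Embed $H$ in $\mathcal X$ by $\phi\mapsto(\phi(s_j))_j$. We claim that $H=\mathcal N^\perp$.

If $\phi\in H$ and $\sigma(m)=\bar\partial u$, then $\sum\phi(s_j)m_j=\bar\partial(\phi(u))$ has total mass zero. Here $\phi(e\otimes v)=\phi(e)v$.

Conversely, let $(h_j)$ annihilate $\mathcal N$, and let $\chi$ denote a test function. Testing against $s_j\otimes\bar\partial\chi$ shows that $h_j$ is holomorphic. If $\sum c_js_j=0$ near a point, testing against $(c_j\chi)_j$ shows that $\sum c_jh_j=0$ there. So $s_j\mapsto h_j$ defines an element of $H$.

In particular, $H$ is a Fréchet space. For every section $s$, the map $\phi\mapsto\phi(s)$ is continuous for locally uniform convergence, because $s$ is locally a finite combination of the $s_j$.

### Control of supports

**Lemma 4.** *Fix closed discs $K_j\subset D_j$ for $j\le p$. Let $\mathcal M$ be the set of $m\in\mathcal X'$ with $\operatorname{supp}m_j\subset K_j$ for $j\le p$ and $m_j=0$ for $j>p$. Let $\mathcal U$ be the set of compactly supported sections $u$ of $E\otimes L^1_{\rm loc}$ such that, for some $m\in\mathcal M$, the equation $\bar\partial u=\sigma(m)$ holds off a finite set.*

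*Then all $u\in\mathcal U$ are supported in one compact set. Moreover, every point is the centre of a disc with a single frame in which all $u\in\mathcal U$ and all $\sigma(m)$, $m\in\mathcal M$, can be expressed.*

*Proof.* Let $S_z(u)$ be the smallest subspace $S\subset E_z$ such that the germ of $u$ at $z$ lies in $S\otimes L^1_{{\rm loc},z}$. It is finite-dimensional. For a finite set $\mathcal V\subset\mathcal U$, put
$$A_z=\operatorname{span}\{s_j(z):j\le p,\ z\in K_j\},\qquad B_z=A_z+\sum_{v\in\mathcal V}S_z(v),\qquad b(z)=\dim B_z .$$

*Step 1: local structure.* Fix $z$. Take a frame $e_1,\dots,e_r$ on a disc $\Delta$ centred at $z$ whose germs at $z$ form a basis of $B_z$, with the first $q$ forming a basis of $A_z$. Shrink $\Delta$ so that:

- it meets only those $K_j$ that contain $z$;
- the corresponding $s_j$ are combinations of $e_1,\dots,e_q$ on $\Delta$;
- every $v\in\mathcal V$ has the form $\sum e_i\otimes v_i$ on $\Delta$.

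For $i>q$, the coefficient $v_i$ is holomorphic off a finite set. We claim that
$$B_w+\operatorname{span}\{s_j(w):z\in K_j\}=\operatorname{span}\{e_1(w),\dots,e_r(w)\}\qquad(w\in\Delta). \tag{3}$$

The inclusion $\subset$ is clear. If it were strict at $w$, there would be a nonzero vector $(c_i)_{i>q}$ with $\sum_{i>q}c_iv_i=0$ near $w$ for every $v\in\mathcal V$. By the identity theorem, this would hold almost everywhere on $\Delta$. We would get a nonzero functional on $B_z$ annihilating $A_z$ and every $S_z(v)$, which is impossible. This proves (3).

*Step 2: a uniform bound.* By (3),
$$b(z)-p\le b(w)\le b(z)\qquad(w\in\Delta).$$
Let $Y=\bigcup_{j\le p}\partial K_j$. If $z\notin Y$, the second summand in (3) equals $A_w$ for $w$ near $z$. Hence $b$ is locally constant off $Y$.

The set $\mathbb C\setminus Y$ has finitely many components, say $t$. On the unbounded one, $b=0$. On two components whose closures meet, the values of $b$ differ by at most $p$. These finitely many closures cover the connected set $\mathbb C$. Therefore $b\le tp$ off $Y$, independently of $\mathcal V$.

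*Step 3: maximization.* Choose $\mathcal V$ to maximize the sum of the values of $b$ on the $t$ components. Adding any $u\in\mathcal U$ to $\mathcal V$ then leaves $B_w$ unchanged for $w\notin Y$. Apply (3) to both families, with $w\notin Y$ close to a given $z$. It shows that $b(z)$ is unchanged as well.

Thus $S_z(u)\subset B_z$ for all $z$ and all $u\in\mathcal U$. So every $u\in\mathcal U$ is supported in $\bigcup K_j\cup\bigcup_{v\in\mathcal V}\operatorname{supp}v$. By (3), it is expressed near each point of $\Delta$ in the frame of Step 1. The coefficients glue by uniqueness. ∎

**Lemma 5.** *If $m\in\mathcal X'$ annihilates $H$, then $m\in\mathcal N$.*

*Proof.* Since $H=\mathcal N^\perp$, it suffices to show that $\mathcal N$ is weak-$*$ closed. By the Krein–Šmulian theorem for Fréchet spaces [13, IV.6.4], it suffices to check this on the polar of each basic neighbourhood of zero. These polars are weak-$*$ compact and metrizable.

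So let $m^k\to m$ weak-$*$, where the $m^k$ lie in $\mathcal N\cap\mathcal M$ for a fixed $\mathcal M$ as in Lemma 4 and have bounded total variation. Write $\sigma(m^k)=\bar\partial u^k$ with $u^k\in\mathcal U$.

Cover the compact set of Lemma 4 by finitely many discs $\Delta_\alpha\Subset\Delta'_\alpha$, where $\Delta'_\alpha$ carries a frame as in that lemma. For $u\in\mathcal U$, let $u_\alpha$ be its coefficient vector, and put $\|u\|=\sum_\alpha\|u_\alpha\|_{L^1(\Delta_\alpha)}$.

On the convex set $\Delta'_\alpha\cap\Delta_\beta$, extend the $\alpha$-th frame to a basis of the span of both frames. In that basis, compatibility of $u_\alpha$ and $u_\beta$ is a fixed linear system with constant coefficients, and this system expresses $u_\alpha$ in terms of $u_\beta$. Consequently
$$\|u_\alpha\|_{L^1(\Delta'_\alpha)}\le C\|u\|. \tag{4}$$

We use a standard compactness fact. Functions bounded in $L^1(\Delta')$, whose $\bar\partial$-derivatives have bounded total variation, form a precompact set in $L^1(\Delta)$ for $\Delta\Subset\Delta'$. Indeed, the Cauchy transforms of those measures are precompact, because $\zeta\mapsto1/(\,\cdot-\zeta)$ is continuous from $\overline{\Delta'}$ to $L^1(\Delta')$. The holomorphic remainders form a normal family.

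Suppose that $\|u^k\|\to\infty$ along a subsequence. By (4) and this fact, a further subsequence of $u^k/\|u^k\|$ converges on every $\Delta_\alpha$. The limits are compatible, and they define a compactly supported section $u\ne0$ with $\bar\partial u=0$. This contradicts (U).

Hence $\|u^k\|$ is bounded. The same argument now gives a compactly supported limit $u$ with $\bar\partial u=\sigma(m)$. ∎

### Proof of Theorem 3

(a) Suppose that a linear combination of the jet functionals vanishes on $H$. We show that it is trivial.

Extend the $e_{\nu i}$ to frames on disjoint discs $\Delta_\nu$ centred at $z_\nu$. By Cauchy's formula, the combination is represented by $\mu=\sum e_{\nu i}\otimes\mu_{\nu i}$, where the measures $\mu_{\nu i}$ lie on a smaller circle about $z_\nu$. By Lemma 5, $\mu=\bar\partial u$ with $u$ compactly supported. By (U), $u$ vanishes outside these circles.

The quotient of $E|_{\Delta_\nu}$ by the span of the $e_{\nu i}$ again has unique continuation. The image of $u$ in this quotient is $\bar\partial$-closed, so it vanishes by (U). Hence $u=\sum_ie_{\nu i}\otimes u_{\nu i}$ on $\Delta_\nu$, where $u_{\nu i}$ has compact support and $\bar\partial u_{\nu i}=\mu_{\nu i}$. Each $\mu_{\nu i}$ therefore annihilates all polynomials, and the combination is trivial.

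(b) By the Banach–Steinhaus theorem, the functionals $\phi\mapsto\phi(s)(z)$, $z\in D$, are equicontinuous on $H$. By the Hahn–Banach theorem, they are represented by elements $m^z$ of a single space $\mathcal M$ as in Lemma 4. Lemma 5 gives
$$s\otimes\delta_z=\sigma(m^z)-\bar\partial u^z,\qquad u^z\in\mathcal U.$$

Let $\zeta\in\partial D$, and take the disc $\Delta$ and frame at $\zeta$ given by Lemma 4. For $z\in D\cap\Delta$, the displayed equation puts $s(z)$ in the span of the frame. By unique continuation, $s$ agrees on $D\cap\Delta$ with a section over $\Delta$.

If two such discs intersect, their intersection is convex and meets $D$. So the extensions glue to a section on a neighbourhood of $\overline D$. ∎

## 5. One variable

Let $d=1$. As explained in the introduction, we may assume that $\Omega$ is grounded; on the discarded pieces, Theorem B(1) is polynomial interpolation.

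Let $E$ be the sheaf with stalks
$$E_z=P_z(\Omega)/R_z(\Omega),$$
whose sections are locally given by a fixed label. For each $\lambda$, the set $\{z\in\Omega_\lambda:\lambda\in R_z(\Omega)\}$ is a union of components of $\Omega_\lambda$. So $E$ is well defined and has unique continuation.

The sheaf $E$ is countably generated, even if $\mathcal C$ is uncountable. Consider the countably many pairs $(\gamma,D)$, where $\gamma$ is a polygonal path with vertices in $\mathbb Q+i\mathbb Q$ starting on $\mathbb R$, and $D$ is a disc of rational radius centred at its end point. For each pair, consider the units $J$ with $\gamma\cup D\subset\Omega_J$. Finitely many of their spaces $\Lambda_J$ have the same sum as all of them. Take the sections $\ell[J]$ over $D$, with $\ell$ running through bases of these finitely many spaces.

If $z\in\Omega_I$, some pair satisfies $z\in D$ and $\gamma\cup D\subset\Omega_I$. Every $\ell[I]$ is then a combination of the chosen labels modulo $R^1_z(\Omega)$. So these sections generate $E$.

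By Section 2, each $f\in\mathcal{SR}(\Omega)$ defines $\phi_f\in H$ by $\phi_f(\lambda)=f_\lambda$. Conversely, $\phi\in H$ defines maps $g_I$ by $\ell g_I=\phi(\ell[I])$, and these satisfy the hypothesis of Lemma 2. Thus $\mathcal{SR}(\Omega)$ is the closed real subspace of $H$ defined by $g_I(z)=g_{-I}(\bar z)$.

If $f$ and $h$ are the symmetrizations of $\phi$ and $i\phi$, then $g_I=f_I-Ih_I$. That is,
$$\phi=\phi_f-i\phi_h. \tag{5}$$

### Proof of Theorem B(1)

Necessity is Theorem A, applied to the slice regular functions $\partial_x^kf$.

For sufficiency, let $z$ belong to the finite set $\bigcup_IQ_I$. The image of $P_z(Q)$ in $E_z$ is finite-dimensional. By admissibility, each map $\lambda\mapsto\sum\lambda_Ia_k(z^I)$ descends to a functional on that image. Theorem 3(a) gives $\phi\in H$ with
$$\phi(\lambda)^{(k)}(z)=\sum_I\lambda_Ia_k(z^I)$$
for all these $z$, all $\lambda\in P_z(Q)$ and all $k\le m$. Its symmetrization is the required function. ∎

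### Proof of Theorem D

A label continues along $\gamma$ exactly when its germ in $E$ does. Applying $\phi_g$ shows that statement 3 implies statement 2, and statement 2 implies statement 1. We construct $f$ for which statement 1 implies statement 3.

Fix an open disc $D$ and a concentric closed disc $K\supset D$, with rational centre and radii. Let $E(K)\subset E(D)$ and $\mathcal O(K)\subset\mathcal O(D)$ be the subspaces of sections that extend to a disc containing $K$. Let $F\subset E(D)$ be a finite-dimensional subspace with $F\cap E(K)=0$. For $f\in\mathcal{SR}(\Omega)$, define
$$T_f:F\to\mathcal O(D)/\mathcal O(K),\qquad T_fs=[\phi_f(s)].$$

*Step 1: some $T_{f_0}$ is injective.* Choose $f_0$ for which the rank is maximal, and suppose that $T_{f_0}s=0$. Then $T_fs\in\operatorname{im}T_{f_0}$ for every $f$, since otherwise $T_{f_0+tf}$ would have larger rank for small $t\ne0$.

Apply this to all derivatives of $f$. The derivatives of $\phi_f(s)$ span a finite-dimensional space modulo $\mathcal O(K)$. So $\phi_f(s)$ satisfies a nontrivial linear differential equation with constant coefficients and right side in $\mathcal O(K)$. Hence $\phi_f(s)\in\mathcal O(K)$.

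By (5), $\phi(s)\in\mathcal O(K)$ for all $\phi\in H$. By Theorem 3(b), the largest concentric disc to which $s$ extends cannot lie in $K$. Thus $s\in F\cap E(K)=0$.

*Step 2: generic injectivity.* Fix a norm on $F$, and let $r$ be the radius of $K$. For $M\in\mathbb N$, let $Z_M$ be the set of $f$ such that, for some unit vector $s\in F$, the function $\phi_f(s)$ extends with bound $M$ to the concentric disc of radius $r+1/M$.

Each $Z_M$ is closed by Montel's theorem. It has empty interior, because for any $f$ the map $T_f+tT_{f_0}$ is injective for all but finitely many real $t$. Therefore $T_f$ is injective outside the meagre set $\bigcup_M Z_M$.

The space $E(D)$ embeds in a stalk, so it has at most countable dimension. A complement of $E(K)$ in it is thus an increasing union of countably many spaces $F$. By Baire's theorem there is one $f$ such that, for all the pairs $D,K$ and all $s\in E(D)$,
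$$\phi_f(s)\in\mathcal O(K)\ \Longrightarrow\ s\in E(K). \tag{6}$$

*Step 3: continuation.* Let $e\in E_{\gamma(0)}$, and suppose that $\phi_f(e)$ continues analytically along $\gamma$. Let $\tau>0$ be the supremum of the times up to which $e$ continues. Near $\tau$, the analytic continuation is given by a function $h$ on a disc of radius $4\rho$ about $\gamma(\tau)$. Let $\Delta$ be the concentric disc of radius $\rho$, and choose $t<\tau$ with $\gamma[t,\tau]\subset\Delta$.

The continuation of $e$ at time $t$ is represented by a section $s$ on a rational disc $D$ with $\gamma(t)\in D\subset\Delta$. On $D$ we have $\phi_f(s)=h$. Apply (6) with $K$ of radius between $2\rho$ and $3\rho$. It shows that $s$ extends over $\Delta$. Hence $\tau=1$, and $e$ continues along all of $\gamma$. Taking $e=\ell[I]$ finishes the proof. ∎

**Remark.** The definition of a domain of existence in [7] forbids a slice regular $\tilde f$, on a slice-connected slice-open set $\Omega'\not\subset\Omega$, that agrees with $f$ on a nonempty slice-open set. This is equivalent to our definition. A continuation of $f_I$ to a first exit point gives such an $\tilde f$ on a disc in that slice or, at a real point, on a ball by power series. Conversely, if no $f_I$ continues out of $\Omega_I$, the identity theorem shows that the slice-interior of $\{f=\tilde f\}$ is closed in $\Omega'$. It then equals $\Omega'$.

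Following [7], call $\Omega$ *2-path-symmetric* if every path that starts on $\mathbb R$ and lies in $\Omega_J\cap\Omega_K$ for some $J\ne K$ lies in every $\Omega_I$.

**Corollary 6.** *Let $d=1$, and suppose that $I-J$ is invertible for all distinct $I,J\in\mathcal C$. This holds for quaternions, octonions and Clifford paravectors. A grounded set is a domain of existence if and only if it is 2-path-symmetric.*

*Proof.* Let $\gamma\subset\Omega_J\cap\Omega_K$ start on $\mathbb R$, with $J\neq K$. Since $\Lambda=\Lambda_J\oplus\Lambda_K$, every slice continues along $\gamma$. Theorem D gives necessity.

For sufficiency, let $U$ be the set of end points of paths that start on $\mathbb R$ and lie in every $\Omega_I$. By 2-path-symmetry, a component of $\Omega_J\cap\Omega_K$, $J\ne K$, that meets $U$ lies in $U$. A nonzero balanced label involves at least two units. By induction on the level, $R_w(\Omega)=0$ for $w\notin U$.

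Suppose that $\ell[I]\ne0$ continues along a path to its first point $z\notin\Omega_I$. Represent the continued germ by $\mu\in P_z(\Omega)$, so that $\mu_I=0$. Then $0\ne\ell[I]-\mu\in R_w(\Omega)$ at points $w$ arbitrarily near $z$, and these points lie in $U$.

Since $\Sigma\mu=\ell$, and $\Lambda_I\cap\Lambda_J=0$ for $J\ne I$, the label $\mu$ involves two distinct units. Hence $z\in U\subset\Omega_I$, a contradiction. Theorem D now applies. ∎

## 6. Examples

All three examples are quaternionic.

**Example 1: a formula not of the form (1).** Take distinct units $I,J,K,L,M$. Let $\Gamma$ consist of the copies of

- $[-1,i]$ in the slices $I,J,K$;
- $[1,i]$ in the slices $K,L,M$;
- $[i,2i]$ in the slices $I,J,L,M$.

Each $\ell\in\Lambda_K$ decomposes uniquely as $\ell_I+\ell_J$ and as $\ell_L+\ell_M$. Carry $\ell_I[I]+\ell_J[J]-\ell[K]$ along the first segment, and $\ell[K]-\ell_L[L]-\ell_M[M]$ along the second. The $K$-entries cancel at $i$, so the sum can be carried to $2i$. Every $f$ that is slice regular near $\Gamma$ therefore satisfies
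$$(1,K)\begin{pmatrix}1&I\\1&J\end{pmatrix}^{-1}\begin{pmatrix}f(2I)\\f(2J)\end{pmatrix}=(1,K)\begin{pmatrix}1&L\\1&M\end{pmatrix}^{-1}\begin{pmatrix}f(2L)\\f(2M)\end{pmatrix},$$
although $2K$ need not lie in the domain.

A path can enter $[i,2i]$ only through one of the other two segments. By induction, every label in $R_{2i}(\Gamma)$ is a sum of balanced labels supported on $\{I,J,K\}$ and on $\{K,L,M\}$. So the displayed identity is the only condition at $2i$.

Each of the four maps $\ell\mapsto\ell_I,\ell_J,\ell_L,\ell_M$ is an isomorphism. By Theorem B(2), any three of the four values can be prescribed freely, and they determine the fourth. In particular, the classical three-term formula holds for no three of these points.

**Example 2: every level is needed.** Let $O,O_0,O_1$ be disjoint nonempty open sets of units, and read the index of $O_k$ modulo 2. For $k\ge1$, let $v_k$ and $h_k$ be the open $\frac1{10}$-neighbourhoods, in the maximum norm, of $[k,k+2i]$ and $[k+2i,k+1+2i]$. Let $\Omega$ be the union of $\{|\operatorname{Im}q|<1\}$ and the copies of

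- $v_1$ in the slices of $O\cup O_1$;
- $v_k$, for $k\ge2$, in the slices of $O_0\cup O_1$;
- $h_k$ in the slices of $O\cup O_k$.

This set is Euclidean open and has connected slices. Write $\lambda_O$ for the part of a label supported in $O$.

*For $z\in h_k$, every balanced label supported in $O\cup O_k$ lies in $R^k_z$.* For $k=1$, use a path in $v_1\cup h_1$. For the inductive step, let $\lambda$ be balanced and supported in $O\cup O_{k+1}$. Choose $\mu$ supported in $O_k$ with $\Sigma\mu=\Sigma\lambda_O$. At $k+1+2i$, the label $\lambda_O-\mu$ lies in $R^k$ by induction. The label $\lambda-\lambda_O+\mu$ lies in $R^1$ there, by a path in $v_{k+1}$. Carry their sum along $h_{k+1}$.

*If $z\in\bigcup h_k$, $\operatorname{Re}z\ge m+\frac32$ and $\lambda\in R^m_z$, then $\Sigma\lambda_O=0$.* This is clear for $m=0$. For the inductive step, suppose that $\lambda\in R^m_w$ has $\Sigma\lambda_O\ne0$ and is carried to $z\in\bigcup h_k$ with $\operatorname{Re}z\ge m+\frac52$. Since $\lambda$ is balanced, it involves a unit $I\in O$ and a unit $J\in O_0\cup O_1$. The component of $\Omega_I\cap\Omega_J$ containing $z$ is some $h_k$ with $k\ge m+2$. Thus $w\in h_k$ and $\operatorname{Re}w>m+\frac32$, which contradicts the inductive hypothesis.

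Hence $R^k_z\ne R^{k-1}_z$ at $z=k+\frac12+2i$. The same proof applies to the set with slices $\Omega_I\times\mathbb C^{d-1}$. This completes the proof of Theorem A.

**Example 3: Theorem B(1) needs $d=1$.** Let $d\ge2$, and start with $\Omega_I=\{1<|z|<2\}$ for all $I$. Choose three segments in $\{|z|<2,\ \operatorname{Im}z_1>0\}$ that join a point $z_0$ of the open unit ball to this shell and meet only at $z_0$. For distinct units $I_1,I_2,I_3$, add a thin tube around the $j$-th segment in the slice $I_j$.

The pairwise intersections of the tubes stay near $z_0$, so $R_{z_0}(\Omega)=0$. However, (1) defines a holomorphic $\Lambda^*$-valued map on the shell, and Hartogs' theorem extends it to $\{|z|<2\}$. By the identity theorem, the three values $f(z_0^{I_j})$ have the form $b+I_jc$.
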